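\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title[A short proof of optimal mixing for the down-up walk]{A short proof of optimal mixing for the down-up walk on independent sets of a given size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Jain, Michelen, Pham and Vuong states that, on an $n$-vertex graph of maximum degree $\Delta$, the down-up walk on independent sets of size $k\le(1-\delta)\alpha_c(\Delta)n$ has mixing time $O_{\Delta,\delta}(k\log n)$, where $\alpha_c(\Delta)$ is the computational threshold of Davies and Perkins. We give a short proof of this theorem and of the accompanying log-Sobolev inequality. Apart from textbook facts, the only input is the Peters--Regts zero-free region for the independence polynomial.

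The proof has two steps. First, the set of vertices available to a particle obeys a sub-Gaussian bound, which we obtain from the hard-core model by averaging over nearby sizes; no local limit theorem is needed. Second, this bound and the chain rule for relative entropy give a linear recursion that treats all values of $k$ at once.
\end{abstract}

\maketitle

\section{Introduction}

Placing $k$ particles at random on the vertices of a graph, with no two equal or adjacent, is a basic problem in approximate sampling and in statistical physics. For a graph $G=(V,E)$ on $n$ vertices, write $\cI_k(G)$ for the family of its independent $k$-sets and $\mu_k$ for the uniform measure on this family. The \emph{down-up walk} moves one particle at a time. From $I\in\cI_k(G)$ it draws $u\in I$ and $v\in V$ uniformly and independently, and goes to $(I\setminus\{u\})\cup\{v\}$ if that set lies in $\cI_k(G)$; otherwise it stays at $I$. Its transition matrix $P$ is symmetric, so $\mu_k$ is stationary.

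Suppose that $G$ has maximum degree at most $\Delta$. Path coupling gives optimal mixing for densities $k/n$ bounded below $1/(2\Delta+2)$, as shown by Bubley and Dyer \cite{BD}, and Alev and Lau \cite{AL} obtained polynomial mixing up to density $1/(2\Delta)$. Davies and Perkins \cite{DP} located the computational threshold for the sampling problem at density
\[
\alpha_c(\Delta)=\frac{\lambda_c(\Delta)}{1+(\Delta+1)\lambda_c(\Delta)},\qquad\text{where}\qquad \lambda_c(\Delta)=\frac{(\Delta-1)^{\Delta-1}}{(\Delta-2)^{\Delta}},
\]
and conjectured that the walk mixes in polynomial time below it. The conjecture, with the optimal mixing time, is the main theorem of Jain, Michelen, Pham and Vuong \cite{JMPV}. A gap in their entropy conservation step, noticed by Z.~Chen and M.~Morellini, was later filled by Jain, Pham and Vuong \cite{JPV}. We reprove the theorem in the following form, in which $D$ denotes relative entropy.

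\begin{theorem}\label{thm:main}
For every $\Delta\ge3$ and $\delta\in(0,1)$ there is $c>0$ with the following property. If $G$ has $n$ vertices and maximum degree at most $\Delta$, and $1\le k\le(1-\delta)\alpha_c(\Delta)n$, then every probability measure $\nu$ on $\cI_k(G)$ satisfies
\[
\KL{\nu P}{\mu_k}\le(1-c/k)\,\KL{\nu}{\mu_k}.
\]
Consequently, from any start, the walk is within $\eps$ of $\mu_k$ in total variation after $O_{\Delta,\delta}(k\log(n/\eps))$ steps.
\end{theorem}

The second theorem of \cite{JMPV} is a log-Sobolev inequality with constant $\Omega(1/n)$ when $k$ is linear in $n$. Our argument gives this too, and for smaller $k$ it gives the order found by Lee and Yau \cite{LY} for the graph with no edges.

\begin{theorem}\label{thm:lsi}
Under the hypotheses of Theorem~\ref{thm:main}, the log-Sobolev constant of the down-up walk is $\Omega_{\Delta,\delta}\big(1/(k\log(n/k))\big)$. In particular, it is $\Omega_{\Delta,\delta}(1/n)$.
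\end{theorem}

\subsection{Overview of techniques}
The only earlier proof we know is that of \cite{JMPV,JPV}. It establishes spectral independence of $\mu_k$ from that of the hard-core model, using an Edgeworth expansion and Fourier estimates from \cite{JPSS}. It then reduces to low density by localization \cite{CE}, and to graphs with small components by shattering. The remaining case requires a Lee--Yau induction, Stein's method and a martingale analysis, and small $k$ is left to \cite{BD}. None of these steps is needed here. We keep two ideas from \cite{DP,JMPV}: the threshold is seen by comparison with the hard-core model, and that model is controlled by the zero-free region of Peters and Regts \cite{PR}.

\medskip
\paragraph{\bf The entropy recursion}
Reveal the particles in random order, as in the martingale method of Lu and Yau \cite{LuY} and the local-to-global arguments of \cite{CGM,CLV,AJKPV}. Let $F_j$ be the relative entropy that remains when $j$ particles are hidden. Entropic independence \cite{AJKPV,JPV} gives $F_j-F_{j-1}\le(C/j)F_j$, which is too lossy once $j=o(n)$. This is why the earlier proof needs a separate argument at low density. We prove instead that
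\begin{equation}\label{eq:idea}
F_j-F_{j-1}\le 2F_1+(C/n)F_j ,
\end{equation}
which sums to $F_k=O(kF_1)$. To get \eqref{eq:idea}, we compare the law of a particle with the law it has after being resampled once. The comparison costs $2F_1$, by convexity. The resampled particle is uniform on the set of vertices that the other particles leave available, and concentration of this set accounts for the term $(C/n)F_j$.

\medskip
\paragraph{\bf Concentration at fixed size}
In the hard-core model, the required concentration follows quickly from zero-freeness. Conditioning on the size being exactly $k$ is delicate, so we avoid it. By averaging, concentration holds at \emph{some} size $j$ with $0<k-j=O(\sqrt k)$. Deleting $k-j$ random particles from a sample of $\mu_k$ changes the relevant observable by $O(1)$ on average, and produces a law whose density with respect to $\mu_j$ is easy to bound.

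\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and recalls standard facts. Section~\ref{sec:conc} proves the concentration bound. Section~\ref{sec:entropy} derives \eqref{eq:idea} and both theorems.

\section{Preliminaries}\label{sec:prelim}

Fix $\Delta$ and $\delta$. Constants $C,c>0$ depend only on these two parameters and may change from line to line. Put
\[
\alpha=(1-\delta)\alpha_c(\Delta),\qquad \beta=1-(\Delta+1)\alpha\in(0,1),\qquad \Lambda=\alpha/\beta .
\]
The increasing map $x\mapsto x/(1-(\Delta+1)x)$ sends $\alpha_c(\Delta)$ to $\lambda_c(\Delta)$, so $\Lambda<\lambda_c(\Delta)$. Call $(G,k)$ \emph{admissible} if it satisfies the hypotheses of Theorem~\ref{thm:main}. From now on $(G,k)$ is admissible and $\mu=\mu_k$. Note that $n/k>\Delta+1\ge4$.

\medskip
\paragraph{\bf Available vertices}
For $S\subseteq V$, let $N[S]$ be its closed neighborhood, let $A(S)=V\setminus N[S]$ be the set of \emph{available} vertices, and let $a(S)=|A(S)|$. Then
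\begin{equation}\label{eq:avail}
\beta n\le n-(\Delta+1)|S|\le a(S)\le n\qquad\text{whenever } |S|\le k.
\end{equation}
If $S$ is independent and $|S|<k$, then $(G[A(S)],k-|S|)$ is again admissible, because $k-|S|\le\alpha(n-(\Delta+1)|S|)\le\alpha\, a(S)$.

\begin{lemma}\label{lem:basic}
The down-up walk is irreducible, and $\mu(v\in I)\ge ck/n$ for every $v\in V$.
\end{lemma}

\begin{proof}
Both claims are clear for $k=1$, so let $k\ge2$. By induction on $k$, applied to $G[A(\{u\})]$, the sets containing a given vertex $u$ communicate with each other. Given $u,v\in V$, \eqref{eq:avail} provides $w\in A(\{u,v\})$ and shows that $\{u,w\}$ and $\{v,w\}$ extend to independent $k$-sets. Hence all states communicate.

Write $i_j(\cdot)=|\cI_j(\cdot)|$ and $j=k-1$. Delete the vertices of $N[v]$ from $G$ one at a time, and let $G'\supset G''$ be consecutive graphs in this process. Each independent $(j-1)$-set of $G''$ has at least $n-(\Delta+1)j\ge\beta n$ available vertices in $G''$. So $j\,i_j(G'')\ge\beta n\,i_{j-1}(G'')$, and
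\[
i_j(G')\le i_j(G'')+i_{j-1}(G'')\le(1+\Lambda)\,i_j(G'').
\]
Since also $k\,i_k(G)\le n\,i_{k-1}(G)$, we get $\mu(v\in I)=i_{k-1}(G-N[v])/i_k(G)\ge(1+\Lambda)^{-\Delta-1}k/n$.
\end{proof}

\paragraph{\bf Hard-core model}
For $z\in\C^V$ let $Z(z)=\sum_I\prod_{v\in I}z_v$, where $I$ ranges over all independent sets of $G$. The hard-core model at activity $\lambda\ge0$ gives $I$ probability $\lambda^{|I|}/Z(\lambda\one)$. We write $\P_\lambda$ and $\E_\lambda$ for this law. Conditioned on $|I|=j$, it is $\mu_j$. We use the following case of the multivariate theorem in \cite[Section~4]{PR}.

\begin{theorem}[Peters--Regts]\label{thm:PR}
There is $r\in(0,1]$, depending only on $\Delta$ and $\Lambda<\lambda_c(\Delta)$, such that for every graph of maximum degree at most $\Delta$ and every $\lambda\in[0,\Lambda]$, we have $Z(z)\ne0$ whenever $\|z-\lambda\one\|_\infty\le3r$.
\end{theorem}

\paragraph{\bf Divergences and the log-Sobolev constant}
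For probability vectors $p,q$ put
\[
\KL pq=\sum p\log\frac pq,\qquad H^2(p,q)=\sum(\sqrt p-\sqrt q)^2,\qquad \chi^2(p\,\|\,q)=\sum\frac{(p-q)^2}{q}.
\]
Recall that $H^2\le D\le\chi^2$, that $H$ is a metric, and that $D$ and $H^2$ are jointly convex. We also use the chain rule, data processing, Pinsker's inequality, and the entropy inequality
\begin{equation}\label{eq:DV}
\E_p\,\phi\le\KL pq+\log\E_q\,e^{\phi}.
\end{equation}
Let $\cE(g,g)=\frac12\sum_{I,J}\mu(I)P(I,J)(g(I)-g(J))^2$. The log-Sobolev constant is the largest $\rho$ such that $\rho\,\KL\nu\mu\le\cE(\sqrt f,\sqrt f)$ for all probability measures $\nu=f\mu$. It is positive for every finite irreducible reversible chain \cite{DS}.

\medskip
\paragraph{\bf Sub-Gaussian variables}
Let $\|X\|_\psi=\inf\{s>0:\E e^{X^2/s^2}\le2\}$; see \cite[Sections~2.5--2.6]{V}. This is a norm, and it is monotone in $|X|$. By Jensen's inequality, conditional expectation does not increase it, and $\E e^{X^2/s^2}\le M$ with $M\ge2$ implies $\|X\|_\psi\le s\sqrt{\log_2M}$. If $\E X=0$, then $\|X\|_\psi$ is within absolute constant factors of the least $K\ge0$ such that $\E e^{\theta X}\le e^{K^2\theta^2}$ for all $\theta\in\R$. Taking $\phi=\theta(X-\E_qX)$ in \eqref{eq:DV} and optimizing over $\theta$ gives the familiar bound \cite{BG}
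\begin{equation}\label{eq:transport}
(\E_pX-\E_qX)^2\le C\,\|X-\E_qX\|_\psi^2\,\KL pq,
\end{equation}
where the norm is computed under $q$.

\section{Concentration of the available set under $\mu_k$}\label{sec:conc}

Let $(x_1,\dots,x_k)$ be a uniformly random ordering of a random set $I\in\cI_k(G)$, and let $T=\{x_1,\dots,x_{k-1}\}$. For $b\in\R^V$ define $Y_b(S)=\sum_{v\in A(S)}b_v$, so that $a=Y_{\one}$. The goal of this section is the following bound.

\begin{prop}\label{prop:conc}
Let $I\sim\mu$ and $\|b\|_2=1$. Then $X=Y_b(T)/a(T)$ satisfies $\|X-\E X\|_\psi\le C/n$.
\end{prop}

\subsection{Consequences of the zero-free region}
The first lemma is an instance of the known passage from zero-freeness to bounded influences \cite{AASV,CLVstab}. The device of varying a single activity also appears in \cite{JMPV}.

\begin{lemma}\label{lem:hessian}
If $\lambda\in[0,\Lambda]$ and $z\in\R^V$ satisfies $\|z-\lambda\one\|_\infty\le r$, then $\|\nabla^2\log Z(z)\|_{\mathrm{op}}\le r^{-2}$.
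\end{lemma}

\begin{proof}
Let $g_u=\partial_uZ/Z$. As $Z$ is affine in each variable, $Z(\zeta+we_u)=Z(\zeta)(1+wg_u(\zeta))$. By Theorem~\ref{thm:PR} this is nonzero when $\|\zeta-\lambda\one\|_\infty\le2r$ and $|w|\le r$, so $|g_u(\zeta)|\le1/r$ for all such $\zeta\in\C^V$. For $s\in\{\pm1\}^V$, Cauchy's estimate for $w\mapsto g_u(z+ws)$ on $|w|\le r$ gives $|\sum_vs_v\,\partial_vg_u(z)|\le r^{-2}$. Thus the symmetric matrix $\nabla^2\log Z(z)$ has absolute row sums at most $r^{-2}$.
\end{proof}

\begin{lemma}\label{lem:gc}
Let $\lambda\in[0,\Lambda]$ and $b\in\R^V$. Under $\P_\lambda$ we have $\|Y_b-\E_\lambda Y_b\|_\psi\le C\|b\|_2$.
\end{lemma}

\begin{proof}
By the triangle inequality over the classes of a proper $(\Delta+1)$-coloring, we may assume that $b$ is supported on an independent set $B$. It suffices to prove $\log\E_\lambda e^{Y_b-\E_\lambda Y_b}\le C\|b\|_2^2$ for all such $b$. The coordinates with $|b_v|>r/2$ contribute at most $(2/r)\|b\|_2^2$ to $Y_b-\E_\lambda Y_b$, deterministically. So we may also assume $\|b\|_\infty\le r/2$.

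Put $z_v=e^{b_v}-1$, so that $|z_v|\le2|b_v|\le r$ and $z_v\le b_v+b_v^2$. For independent $U$, the derivative $\partial_UZ=(\prod_{v\in U}\partial_v)Z$ is the independence polynomial of $G-N[U]$. Hence
\begin{equation}\label{eq:deriv}
\P_\lambda(U\subseteq A(I))=\partial_UZ(\lambda\one)/Z(\lambda\one).
\end{equation}
Expanding the product, and using that $Z$ is affine in each variable, we find
\[
\E_\lambda e^{Y_b}=\E_\lambda\prod_{v\in B}\big(1+z_v1_{\{v\in A(I)\}}\big)=\frac{Z(\lambda\one+z)}{Z(\lambda\one)}.
\]
Taylor's theorem, \eqref{eq:deriv} and Lemma~\ref{lem:hessian} now give
\[
\log\E_\lambda e^{Y_b}\le\sum_vz_v\,\P_\lambda(v\in A(I))+\frac{\|z\|_2^2}{2r^2}\le\E_\lambda Y_b+C\|b\|_2^2.\qedhere
\]
\end{proof}

The next lemma is where the value of $\alpha_c(\Delta)$ matters. Its lower bound on the mean is the one used in \cite{DP}.

\begin{lemma}\label{lem:window}
There are a constant $L=L(\Delta,\delta)$ and an activity $\lambda\in[0,\Lambda]$ such that $\E_\lambda|I|\le k$ and $\P_\lambda\big(0<k-|I|\le L\sqrt k\big)\ge1/2$.
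\end{lemma}

\begin{proof}
Let $m(\lambda)=\E_\lambda|I|$. By \eqref{eq:deriv}, $m=\lambda\,\E_\lambda a(I)\ge\lambda(n-(\Delta+1)m)$. Since $1+(\Delta+1)\Lambda=1/\beta$, this gives $m(\lambda)\ge\beta\lambda n$ on $[0,\Lambda]$. In particular $m(\Lambda)\ge\alpha n\ge k$. By Lemma~\ref{lem:hessian},
\[
\Var_\lambda|I|=m+\lambda^2\,\one^{\mathsf T}\nabla^2\log Z(\lambda\one)\,\one\le m+\lambda^2n/r^2\le Km,\qquad K=1+\frac{\Lambda}{\beta r^2}.
\]
Put $s=\sqrt{2Kk}$ and $L=3\sqrt{2K}$. If $k\le2s$, take $\lambda=0$. Otherwise choose $\lambda$ with $m(\lambda)=k-2s$, by continuity. Chebyshev's inequality then gives $s<k-|I|<3s$ with probability at least $1/2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:conc}}
Take $\lambda$ from Lemma~\ref{lem:window}, and put $\bar y=\E_\lambda Y_b$ and $\bar a=\E_\lambda a$. Then $|\bar y|\le\|b\|_1\le\sqrt n$ and $\bar a\ge n-(\Delta+1)k\ge\beta n$. For $S\subseteq V$ define
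\[
W(S)=|Y_b(S)-\bar y|+n^{-1/2}|a(S)-\bar a|.
\]
By \eqref{eq:avail},
\[
\Big|X-\frac{\bar y}{\bar a}\Big|\le\frac{|Y_b(T)-\bar y|}{a(T)}+\frac{|\bar y|\,|a(T)-\bar a|}{a(T)\,\bar a}\le\frac{W(T)}{\beta^2n}.
\]
Centering at most doubles the norm, so it is enough to show that $\|W(T)\|_\psi\le C$.

\medskip
\paragraph{\bf Choosing a good size}
Lemma~\ref{lem:gc}, applied to $b$ and to $n^{-1/2}\one$, gives $\kappa=\kappa(\Delta,\delta)>0$ with $\E_\lambda e^{2\kappa W^2}\le2$. Split this expectation according to $|I|$. By Lemma~\ref{lem:window}, there is $j\ge0$ such that
\begin{equation}\label{eq:level}
1\le t:=k-j\le L\sqrt k\qquad\text{and}\qquad\E_{\mu_j}e^{2\kappa W^2}\le4 .
\end{equation}

\paragraph{\bf Deleting particles}
Let $I\sim\mu$ and $S=\{x_1,\dots,x_j\}\subseteq T$. The law of $S$ has density $\ext/\E_{\mu_j}\ext$ with respect to $\mu_j$, where $\ext(S)$ counts the ways of adding $t$ available vertices to $S$ one after another. At any one of these $t$ steps, the number $h$ of choices satisfies $h\ge\beta n$ and $|h-a(S)|\le(\Delta+1)t$. Therefore
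\[
|\log(h/\bar a)|\le\frac{|h-\bar a|}{\beta n}\le\frac{(\Delta+1)t+\sqrt n\,W(S)}{\beta n}.
\]
Multiplying over the steps and using $t\le L\sqrt n$, we obtain
\[
\big|\log\big(\ext(S)/\bar a^{\,t}\big)\big|\le C(1+W(S)).
\]
Since $\E_{\mu_j}W\le C$ by \eqref{eq:level}, Jensen's inequality gives $\E_{\mu_j}\ext\ge c\,\bar a^{\,t}$. So the density of $S$ is at most $Ce^{CW}$, which is in turn at most $Ce^{\kappa W^2}$. By \eqref{eq:level} again, $\E e^{\kappa W(S)^2}\le C$, and hence $\|W(S)\|_\psi\le C$.

\medskip
\paragraph{\bf Putting the particles back}
Let $\ell_u=\sum_{v\in N[u]}(|b_v|+n^{-1/2})$. The matrix of closed neighborhoods has operator norm at most $\Delta+1$, so $\|\ell\|_2\le2(\Delta+1)$. Since $A(T)=A(S)\setminus N[T\setminus S]$, we have $W(T)\le W(S)+\sum_{u\in T\setminus S}\ell_u$. Given $T$, each of its elements lies outside $S$ with probability at most $t/k$. By Cauchy--Schwarz,
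\[
W(T)\le\E[W(S)\mid T]+\frac tk\sum_{u\in T}\ell_u\le\E[W(S)\mid T]+L\|\ell\|_2 .
\]
Thus $\|W(T)\|_\psi\le\|W(S)\|_\psi+C\le C$. \qed

\section{Entropy factorization: Proofs of Theorems~\ref{thm:main} and~\ref{thm:lsi}}\label{sec:entropy}

Let $\nu$ be a probability measure on $\cI_k(G)$. We write $\E_\nu$ and $\E_\mu$ for expectations over the ordering $(x_1,\dots,x_k)$ when $I\sim\nu$ and $I\sim\mu$, respectively. The relative entropy between these two laws on tuples is $\KL\nu\mu$. Let $p_T$ and $q_T$ be the conditional laws of $x_k$ given $T$ under $\nu$ and $\mu$. Thus $q_T$ is uniform on $A(T)$, and $p_T$ is supported on $A(T)$. Define
\[
\cK(\nu)=\E_\nu\,\KL{p_T}{q_T},\qquad\cH(\nu)=\E_\nu\,H^2(p_T,q_T).
\]
Both theorems will follow from the next result.

\begin{theorem}\label{thm:factor}
For every $\nu$, we have $\KL\nu\mu\le Ck\,\cK(\nu)$ and $\KL\nu\mu\le Ck\log(n/k)\,\cH(\nu)$.
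\end{theorem}

We first record that $\cH$ is comparable to the Dirichlet form. Write $\nu=f\mu$ and $s_T=\sum_v\sqrt{p_T(v)q_T(v)}\in[0,1]$. Group the transitions by the $(k-1)$-set that stays fixed, and use $\nu(T\cup\{v\})=k\,\P_\nu(T)\,p_T(v)$. This gives
\[
\cE(\sqrt f,\sqrt f)=\frac1{2n}\,\E_\nu\sum_{v,w\in A(T)}\Big(\sqrt{p_T(v)}-\sqrt{p_T(w)}\Big)^2=\E_\nu\Big[\frac{a(T)}n\,(1-s_T^2)\Big].
\]
As $H^2(p_T,q_T)=2(1-s_T)$, it follows from \eqref{eq:avail} that
\begin{equation}\label{eq:dirichlet}
\tfrac\beta2\,\cH(\nu)\le\cE(\sqrt f,\sqrt f)\le\cH(\nu)\le\cK(\nu).
\end{equation}

\subsection{The entropy of one particle}
Let $p=\E_\nu p_T$ and $q=\E_\mu q_T$. By exchangeability, these are the laws of any single $x_i$ under $\nu$ and $\mu$.

\begin{lemma}\label{lem:one}
We have
\[
\KL pq\le2\cK(\nu)+\frac Cn\KL\nu\mu\qquad\text{and}\qquad
\KL pq\le C\log\frac nk\,\Big(\cH(\nu)+\frac1n\KL\nu\mu\Big).
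\]
\end{lemma}

\begin{proof}
Let $\tilde q=\E_\nu q_T$, the law of a particle after it has been resampled. By joint convexity,
\begin{equation}\label{eq:convex}
\KL p{\tilde q}\le\cK(\nu),\qquad H^2(p,\tilde q)\le\cH(\nu).
\end{equation}
For a unit vector $b$ and $X=Y_b(T)/a(T)=\langle b,q_T\rangle$, we have $\langle b,\tilde q-q\rangle=\E_\nu X-\E_\mu X$. So Proposition~\ref{prop:conc} and \eqref{eq:transport} give $\|\tilde q-q\|_2^2\le Cn^{-2}\KL\nu\mu$. Lemma~\ref{lem:basic} says that $q(v)\ge c/n$ for all $v$, and therefore
\begin{equation}\label{eq:chi}
\chi^2(\tilde q\,\|\,q)\le\frac Cn\KL\nu\mu .
\end{equation}
(In \cite{JPV}, entropic independence is deduced from an $\ell_2$ bound in the same way, with $p$ in place of $\tilde q$.)

For the first claim, apply \eqref{eq:DV} to the pair $p,\tilde q$ with $\phi=\log(\tilde q/q)$ on the support of $\tilde q$:
\[
\KL pq=\KL p{\tilde q}+\E_p\log\frac{\tilde q}q\le2\KL p{\tilde q}+\log\sum_v\frac{\tilde q(v)^2}{q(v)}\le2\KL p{\tilde q}+\chi^2(\tilde q\,\|\,q).
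\]
Now use \eqref{eq:convex} and \eqref{eq:chi}.

For the second claim, note that $p(v)\le1/k$, so $p/q\le Cn/k$. The function $(x\log x-x+1)/(\sqrt x-1)^2$ extends continuously to $[0,\infty)$ and is asymptotic to $\log x$ at infinity. It is therefore at most $C\log(n/k)$ at each $x=p(v)/q(v)$. Summing against $q$, we get
\[
\KL pq\le C\log\frac nk\,H^2(p,q)\le C\log\frac nk\,\big(H^2(p,\tilde q)+\chi^2(\tilde q\,\|\,q)\big),
\]
and \eqref{eq:convex} and \eqref{eq:chi} finish the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:factor}}
For any $n_0=n_0(\Delta,\delta)$ there are only finitely many admissible pairs with $n<n_0$. Each has a positive log-Sobolev constant by Lemma~\ref{lem:basic}, so for these pairs the theorem follows from \eqref{eq:dirichlet}. We may thus assume that $n$ is large.

For $0\le j\le k$, let $\nu^{(j)}$ and $\mu^{(j)}$ be the conditional laws of $\{x_{k-j+1},\dots,x_k\}$ given $x_1,\dots,x_{k-j}$, and set
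\[
F_j=\E_\nu\,\KL{\nu^{(j)}}{\mu^{(j)}},\qquad\text{so that}\qquad F_0=0,\quad F_k=\KL\nu\mu .
\]
For $j\ge1$, the measure $\mu^{(j)}$ is uniform on $\cI_j(G')$, where $G'=G[A(\{x_1,\dots,x_{k-j}\})]$. The pair $(G',j)$ is admissible, and $G'$ has between $\beta n$ and $n$ vertices. By the chain rule, $F_j-F_{j-1}$ is the expected relative entropy between the one-particle laws of $\nu^{(j)}$ and $\mu^{(j)}$. The conditional laws of $x_k$ given all the other particles are still $p_T$ and $q_T$, so the tower property gives $\E_\nu\cK(\nu^{(j)})=\cK(\nu)$ and $\E_\nu\cH(\nu^{(j)})=\cH(\nu)$. Applying Lemma~\ref{lem:one} to $(G',j)$ and averaging, we obtain
\[
F_j-F_{j-1}\le2\cK(\nu)+\frac CnF_j\qquad\text{and}\qquad F_j-F_{j-1}\le C\log\frac nj\,\Big(\cH(\nu)+\frac1nF_j\Big).
\]
Each of these has the form $F_j-F_{j-1}\le\xi_j+\eta_jF_j$, with $\eta_j\le C(\log n)/n\le1/2$. Hence $F_j\le e^{2\eta_j}(F_{j-1}+\xi_j)$, and
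\[
F_k\le\exp\Big(2\sum_{j=1}^k\eta_j\Big)\sum_{j=1}^k\xi_j .
\]
Finally, $\sum_{j\le k}\log(n/j)\le k\log(en/k)\le\min\{n,\,2k\log(n/k)\}$. So $\sum_j\eta_j\le C$ in both cases, while $\sum_j\xi_j$ is at most $2k\,\cK(\nu)$ in the first case and $Ck\log(n/k)\,\cH(\nu)$ in the second. \qed

\subsection{Mixing time and log-Sobolev inequality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q$ be the chain that deletes a uniformly random particle, leaving $T$, and then adds a vertex drawn from $q_T$. It preserves $\mu$. By the chain rule, the laws of $T$ under $\nu$ and $\mu$ have relative entropy $\KL\nu\mu-\cK(\nu)$. Data processing then gives
\[
\KL{\nu Q}\mu\le\KL\nu\mu-\cK(\nu).
\]
After the deletion, $P$ proposes each vertex of $A(T)$ with probability $1/n\ge\beta/a(T)$. Thus $P\ge\beta Q$ entrywise, and $P=\beta Q+(1-\beta)R$ for a stochastic matrix $R$ that preserves $\mu$. By convexity, data processing for $R$, and Theorem~\ref{thm:factor},
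\[
\KL{\nu P}\mu\le\KL\nu\mu-\beta\,\cK(\nu)\le(1-c/k)\,\KL\nu\mu .
\]
Every $\nu$ has $\KL\nu\mu\le\log|\cI_k(G)|\le k\log n$, so Pinsker's inequality yields
\[
2\,\mathrm{TV}(\nu P^t,\mu)^2\le e^{-ct/k}\,k\log n .
\]
The total variation distance is therefore at most $\eps$ once $t\ge Ck\log(n/\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lsi}]
For $\nu=f\mu$, the second bound of Theorem~\ref{thm:factor} and \eqref{eq:dirichlet} give
\[
\KL\nu\mu\le Ck\log(n/k)\,\cE(\sqrt f,\sqrt f).
\]
The last assertion follows because $k\log(n/k)\le n$.
\end{proof}

\end{document}
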